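\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{assump}{Assumption}[section]
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\mathrm i}
\newcommand{\Var}{\operatorname{Var}}

\title{Estimation of common parameters in models with\\ arbitrarily many change points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a change-point model with a fixed number of long segments, a parameter common to the segments can be estimated as accurately as if the change points were known. This paper extends that principle to change points which are too numerous, and changes which are too small, to be located or counted. For finite-dimensional models with bounded likelihood ratios, the minimax error with unknown change points is shown to match that with known change points, up to constant factors in the error and the segment length and a logarithmic factor in the sample size. No smoothness in the within-segment parameter is needed. For segments of any fixed minimal length, $\sqrt n$-consistent estimation is possible with unknown change points if and only if it is possible with known ones. In every regular analytic model with compact parameter space, the efficiency bound for known change points is attained whenever the number $k$ of change points and the minimal segment length $m$ satisfy $ke^{-cm}=o(\sqrt n)$, for a constant $c>0$. This permits of the order of $n/\log n$ change points, whereas maximum likelihood can fail at order $\sqrt n$. Apart from the value of $c$, the condition cannot be weakened in general. The proofs rest on versions of arbitrary $U$-statistics that remain exactly unbiased under unknown change points.

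\medskip\noindent
\emph{Keywords:} common parameter; efficiency; incidental parameters; minimax rate; unknown number of change points; $U$-statistic
\end{abstract}

\section{Introduction}

Suppose that unknown change points $0=n_0<n_1<\cdots<n_k<n_{k+1}=n$ divide independent observations $X_1,\ldots,X_n$ into segments, within each of which the distribution is constant. Often only some features of the distribution change, and those that do not are of interest in their own right. Examples are the stable coefficients of a regression with structural breaks (Bai and Perron (1998)), the covariance matrix of mineral contents along a core sample (He and Severini (2010)) and the noise level needed to calibrate a segmentation method (Hao, Niu and Xiao (2023)).

This paper asks how much information about such a common parameter is lost by not knowing the change points. We use the model of He and Severini (2010), in which $X_i$ has density
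\[
f(\psi,\theta_j;x),\qquad n_{j-1}<i\le n_j,\quad j=1,\ldots,k+1,
\]
with respect to a $\sigma$-finite measure. Here $\psi\in\Psi\subset\R^d$ is the common parameter and $\theta_j\in\Theta$ is the within-segment parameter. The set $\Theta$ may be a disjoint union of spaces of different dimensions, so the form of the distribution may vary between segments and need not be known. The number $k$ is unknown and may grow with $n$. No lower bound is placed on the sizes of the changes.

He and Severini (2010) treat the case in which $k$ is known and fixed, the changes have fixed sizes and the segments have lengths proportional to $n$. They find that the maximum likelihood estimator of $\psi$ has the same limiting distribution as with known change points, and they leave open the case of unknown $k$. There is now an extensive theory of estimating an unknown number of change points; see, for example, Yao (1988), Frick, Munk and Sieling (2014), Fryzlewicz (2014), Zou \emph{et al.} (2014) and Verzelen \emph{et al.} (2023).

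Two difficulties prevent that theory from answering the present question. First, it needs the changes to be detectable. For normal means, the squared jump times the segment length $m$ must be at least of order $\log(n/m)$. Second, even perfect segmentation leaves the incidental parameter problem of Neyman and Scott (1948). The maximum likelihood estimator can have a bias of order $k/n$, which matters as soon as $k$ is of order $\sqrt n$; see Appendix A. When the segments are known, this bias can be reduced (Sartori (2003), Hahn and Newey (2004), Bonhomme, Jochmans and Weidner (2024)), and Beyhum \emph{et al.} (2026) obtain an exponentially small bias for average effects. These corrections all use the knowledge of which observations share a value of $\theta$.

The closest earlier results for unknown segments concern second moments of additive noise. M\"uller and Stadtm\"uller (1999) estimate a variance in the presence of jumps by regressing difference-based estimators on their lags. Hao, Niu and Xiao (2023) show that this estimator and its circular version are exactly unbiased under frequent shifts in the mean, and they develop a minimax theory within the class of equivariant unbiased quadratic estimators. Liu \emph{et al.} (2025) treat autocovariances in the same way. For nonlinear functions of time-varying moments, Mies (2023) obtains $\sqrt n$-consistent estimators under a $p$-variation condition on the moments. We know of no result for general parametric models that permits many more than $\sqrt n$ changes of unrestricted size.

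Three such results are proved here. The first is a reduction: essentially any accuracy that is attainable with known change points, by any method, is attainable without them. The second shows that, in regular analytic models, even the asymptotic variance is unaffected, provided that $ke^{-cm}=o(\sqrt n)$, where $m$ is the minimal segment length. The third shows that a condition of this form is necessary. The estimators do not estimate the change points or their number. Instead, the errors caused by the change points are made to cancel.

Section 2 states these results and the two lemmas behind them. An example is given in Section 3, and open problems are discussed in Section 4. Appendix A describes the failure of maximum likelihood, and Appendix B contains the proofs.

\section{Asymptotic theory}

Write $\phi=(\psi,\theta)$ and $\Phi=\Psi\times\Theta$, and let $P_\phi$ have density $f(\phi;\cdot)$. Let
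\[
\cP_\psi=\{P_{\psi,\theta}:\theta\in\Theta\},\qquad \cP=\{P_\phi:\phi\in\Phi\}.
\]
The parameter and the distribution of $X_i$ are denoted by $\phi_i$ and $P_i$. We write $Ph=\int h\,dP$, and $P^r$ is the $r$-fold product of $P$. The Hellinger distance is given by $H^2(P,Q)=1-\int\sqrt{dP\,dQ}$.

Let $\cC(n,k,m)$ be the set of all configurations $(\phi_1,\ldots,\phi_n)$ with a common $\psi$, at most $k$ change points and all segments of length at least $m$. The minimax error is
\[
R(n,k,m)=\inf\Bigl\{\varepsilon>0:\ \sup_{\cC(n,k,m)}\Pr(|\hat\psi-\psi|>\varepsilon)\le\tfrac14\ \text{ for some estimator }\hat\psi\Bigr\}.
\]
When the number of change points is unrestricted, we write $R(n,m)=R(n,n,m)$. Let $R^*(N,m)$ be the corresponding minimax error when the data consist of $N$ \emph{known} segments of length $m$, with arbitrary $\theta_1,\ldots,\theta_N$. These configurations belong to $\cC(Nm,Nm,m)$, so
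\begin{equation}\label{trivial}
R^*(N,m)\le R(Nm,m).
\end{equation}

Two separate sets of conditions are used. The first yields a converse to (\ref{trivial}).

\begin{assump}\label{a1}
There is a constant $B\ge1$ such that:
\begin{enumerate}
\item $\Psi$ is bounded and $H(P_{\psi,\theta},P_{\psi',\theta})\le B|\psi-\psi'|$ for all $\psi,\psi',\theta$;
\item for each $t>0$, every ball of radius $2t$ in $(\cP,H)$ can be covered by $B$ balls of radius $t$;
\item for every $q>1$, there are constants $B_q$ and $t_q\in(0,1]$ such that, for all $\psi$ and all $P,Q\in\cP_\psi$ with $H(P,Q)\le t_q$, we have $Q\ll P$ and $P\{(dQ/dP)^q\}\le1+B_qH^2(P,Q)$.
\end{enumerate}
\end{assump}

The model is said to have \emph{bounded likelihood ratios} if, in addition, $Q\le BP$ for all $\psi$ and all $P,Q\in\cP_\psi$.

Neither identifiability nor any smoothness in $\theta$ is assumed. For instance, consider a minimal exponential family whose natural parameter $\tau(\psi,\theta)$ stays in a compact subset of the interior of the natural parameter space. Suppose that $\Psi$ is bounded and that $\tau$ is Lipschitz in $\psi$, uniformly in $\theta$. Then $H$ is comparable to the Euclidean distance between natural parameters, which gives Parts 1 and 2. Part 3 follows from a second-order expansion of the cumulant function. The likelihood ratios are bounded if the sufficient statistic is bounded. For normal means with a common covariance matrix, one may take $t_q=1$.

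The second set of conditions is used for efficiency.

\begin{assump}\label{a2}
The set $\Psi$ is compact, $\Theta$ is a finite disjoint union of compact subsets of Euclidean spaces, and:
\begin{enumerate}
\item distinct points of $\Phi$ give distinct distributions;
\item the densities are defined on an open neighborhood of $\Phi$, on which $\phi\mapsto f(\phi;\cdot)^{1/2}$ is continuously differentiable in $L_2$, and the information matrix $i(\phi)$ is non-singular on $\Phi$;
\item there is a $\delta_0>0$ such that, for every bounded measurable $u$, the map $\phi\mapsto P_\phi u$ agrees near $\Phi$ with a function holomorphic on the complex $\delta_0$-neighborhood of $\Phi$.
\end{enumerate}
\end{assump}

Parts 1 and 2 are the usual conditions for a regular model; see Bickel \emph{et al.} (1993), Chapter 2. Part 3 holds if $f(\phi;x)$ extends holomorphically in $\phi$ to a complex neighborhood of $\Phi$, with an integrable envelope. This covers exponential families with analytic $\tau(\phi)$, as well as the logistic and Student location--scale families.

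Let $\dot\ell_\phi=(\dot\ell_\psi,\dot\ell_\theta)$ be the score of one observation. The efficient score and efficient information for $\psi$ are
\[
s_\phi=\dot\ell_\psi-i_{\psi\theta}i_{\theta\theta}^{-1}\dot\ell_\theta,\qquad J(\phi)=P_\phi(s_\phi s_\phi^T),\qquad\text{and we put}\quad \bar J=\frac1n\sum_{i=1}^nJ(\phi_i).
\]
If the change points and the forms of all the segments are known, the information bound for $\psi$ is $(n\bar J)^{-1}$. In the setting of He and Severini (2010), $\bar J^{-1}$ is the $\psi$-block of their limiting covariance matrix.

We now state the three main results.

\begin{thm}[Minimax rates]\label{t1}
Suppose that Assumption \ref{a1} holds, and let $m,N\ge1$ and $n\ge3$.
\begin{enumerate}
\item[(I)] If the likelihood ratios are bounded, there is an integer $A$, depending only on the model, such that $n\ge AmN\log n$ implies
\begin{equation}\label{red}
R(n,Am)\le2R^*(N,m)+1/n.
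\end{equation}
\item[(II)] In general, for every $\eta\in(0,1)$, there is an integer $A$, depending only on $\eta$ and the model, such that (\ref{red}) holds whenever $n\ge AmN^{1+\eta}\log n$ and $m\ge\log N$. The last condition may be dropped if $t_q=1$ for all $q$.
\item[(III)] If the likelihood ratios are bounded and $m$ is fixed, there is a constant $A_m$ such that $R(n,m)\le2R^*(N,m)+1/n$ whenever $n\ge A_mN\log n$. Moreover,
\[
R(n,m)=O(n^{-1/2})\qquad\text{if and only if}\qquad R^*(N,m)=O(N^{-1/2}).
\]
\end{enumerate}
\end{thm}

Together, (\ref{trivial}) and (\ref{red}) enclose the error for unknown change points between two errors for known change points. The theorem applies whether the rate for known change points is parametric or slower, and it does not require that rate to be known. Part (III) allows a number of change points proportional to $n$, and it loses nothing in the segment length.

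\begin{thm}[Efficiency]\label{t2}
Under Assumption \ref{a2}, there is a constant $c>0$ with the following property. If $1\le m_n\le n$ and
\begin{equation}\label{cond}
k_ne^{-cm_n}=o(\sqrt n),
\end{equation}
then there are estimators $\hat\psi$ and $\hat J$ such that, uniformly over $\cC(n,k_n,m_n)$, $\hat J-\bar J=o_p(1)$ and
\begin{equation}\label{lin}
\sqrt n(\hat\psi-\psi)=\bar J^{-1}\frac1{\sqrt n}\sum_{i=1}^ns_{\phi_i}(X_i)+o_p(1).
\end{equation}
Furthermore, $(n\hat J)^{1/2}(\hat\psi-\psi)\stackrel{\mathcal D}{\longrightarrow}N_d(0,I)$, uniformly over the same class.

If Part 3 of Assumption \ref{a2} is weakened to infinite differentiability of the maps $\phi\mapsto P_\phi u$ near $\Phi$, the conclusions hold provided that $k_nm_n^{-a}=o(\sqrt n)$ for some $a>0$.
\end{thm}

Thus, $o(\sqrt n)$ change points cost nothing, however they are placed. Neither does any number of change points, provided that the segments have length at least $c^{-1}\log n$. In both cases, Wald regions for $\psi$ are uniformly valid and asymptotically agree with the efficient regions for known change points.

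\begin{thm}[Lower bounds]\label{t3}\leavevmode
\begin{enumerate}
\item[(I)] Suppose that Assumption \ref{a2} holds. Suppose also that $\Phi$ contains points $\phi=(\psi,\theta)$ and $\phi'=(\psi,\theta')$ with $P_{\phi'}\ll P_\phi$, $dP_{\phi'}/dP_\phi\in L_2(P_\phi)$ and $P_{\phi'}s_\phi\ne0$. If $m$ is fixed and $\liminf k_n/\sqrt n>0$, then no estimator satisfies (\ref{lin}) uniformly over $\cC(n,k_n,m)$.
\item[(II)] There are a model satisfying Assumption \ref{a2} and a constant $C$ such that
\[
\sqrt n\,R(n,k,m)\ge\biggl(\frac{ke^{-Cm}}{\sqrt n}\biggr)^{1/2}\qquad\text{for }1\le m\le n,\ \sqrt n\le k\le n.
\]
\end{enumerate}
\end{thm}

For bounded $m$, Part (I) shows that (\ref{cond}) is needed in essentially every model whose efficient score is biased at an incorrect value of $\theta$. Part (II) shows that the exponential dependence on $m$ cannot be improved in general. Indeed, in that model not even the rate $n^{-1/2}$ is attainable when $k_ne^{-Cm_n}/\sqrt n\to\infty$.

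The upper bounds come from the following construction. Read all indices modulo $n$. For a function $h$ of $r$ observations, not necessarily symmetric, define
\begin{align*}
D_nh&=\sum_{i=1}^n\bigl\{2h(X_i,X_{i+1},\ldots,X_{i+r-1})-h(X_i,X_{i+2},\ldots,X_{i+2r-2})\bigr\},\\
D_n^*h&=\sum_{i=1}^n\Bigl\{r\,h(X_i,\ldots,X_{i+r-1})-\sum_{b=1}^{r-1}h(X_i,\ldots,X_{i+b-1},X_{i+b+1},\ldots,X_{i+r})\Bigr\}.
\end{align*}
For $r=2$ and $h(x,y)=(x-y)^2/2$, both are $n$ times a variance estimator of Hao, Niu and Xiao (2023), from whom we take the circular indexing. The cancellation that they found for squared differences turns out to hold for every $h$.

\begin{lema}\label{l1}
Let $h$ be a bounded function of $r$ observations, and let the segments have arbitrary distributions.
\begin{enumerate}
\item[(I)] If all segments have length at least $2r$, then $E(D_nh)=\sum_{i=1}^nP_i^rh$.
\item[(II)] If all segments have length at least $r$, and $n>r$, then $E(D_n^*h)=\sum_{i=1}^nP_i^rh$.
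\end{enumerate}
\end{lema}

In particular, any bounded estimating function that is unbiased for known segments of length $r$ gives an exactly unbiased estimating equation for unknown segments of length at least $r$.

Many models have no exactly unbiased estimating function. The next lemma, a delta method that needs no segmentation, deals with these.

\begin{lema}\label{l2}
Let $T$ be a statistic with values in the unit ball of $\R^p$, let $M\subset\R^p$ be compact and let $0<\delta\le1$. Let $F$ be holomorphic on the complex $\delta$-neighborhood of $M$ and real at real points. For all $n\ge m\ge1$ and $w\ge1$, there is a statistic $S(F)$, linear in $F$, with the following property. If there are $k$ change points, all segments have length at least $m$ and $\mu_i=P_iT\in M$ for all $i$, then
\begin{align}
\Bigl|ES(F)-\sum_{i=1}^nF(\mu_i)\Bigr|&\le C_w(k+1)e^{-cm},\label{bias}\\
\Var\Bigl\{S(F)-\sum_{i=1}^n\nabla F(\mu_i)\cdot T(X_i)\Bigr\}&\le C\Bigl\{\frac nw+(k+1)w\Bigr\}.\label{var}
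\end{align}
Here $c>0$ depends only on $\delta$, the constant $C$ depends only on $(F,M,\delta)$, and $C_w$ depends also on $w$. If $F$ is only infinitely differentiable on the real $\delta$-neighborhood of $M$, the same holds with $m^{-a}$ in place of $e^{-cm}$, for any fixed $a$, on which $C_w$ may then depend.
\end{lema}

The estimator in Theorem \ref{t2} has the form $\hat\psi=S(W)^{-1}S(V)$ for suitable functions $V$ and $W$. It requires no preliminary estimator.

\section{An example}

Consider a sequence of pairs $X_i\in\{0,1\}^2$, recording an exposure and a response. Suppose that the cell probabilities $p_{ab}$ are bounded away from zero and change at unknown times, while the odds ratio $\psi=p_{11}p_{00}/(p_{10}p_{01})$ stays constant. Pooling the data is invalid because of Simpson's paradox. The usual remedy is the estimator of Mantel and Haenszel (1959), which requires the segments.

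Let $h_1(x,y)$ be the indicator of $x=(1,1)$, $y=(0,0)$, and let $h_0(x,y)$ be the indicator of $x=(1,0)$, $y=(0,1)$. Then $P^2(h_1-\psi h_0)=0$ for every $P\in\cP_\psi$, which suggests
\[
\tilde\psi=\frac{D_n^*h_1}{D_n^*h_0}=\frac{\sum_i\{2h_1(X_i,X_{i+1})-h_1(X_i,X_{i+2})\}}{\sum_i\{2h_0(X_i,X_{i+1})-h_0(X_i,X_{i+2})\}}.
\]
Assume only that every segment contains at least two observations. By Lemma \ref{l1}(II), $D_n^*(h_1-\psi h_0)$ has mean zero and $D_n^*h_0$ has mean of exact order $n$. Both have variance $O(n)$. Hence, $\tilde\psi-\psi=O_p(n^{-1/2})$, uniformly, even if the distribution changes after every second observation. In that case, maximum likelihood is inconsistent even when the change points are known; see Appendix A.

With $\theta$ denoting the two marginal probabilities, restricted to a compact set, Assumption \ref{a2} also holds. Under (\ref{cond}), Theorem \ref{t2} therefore gives an estimator of $\log\psi$ with asymptotic variance
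\[
\Bigl\{\sum_{i=1}^n\Bigl(\sum_{a,b}1/p_{ab,i}\Bigr)^{-1}\Bigr\}^{-1},
\]
where $p_{ab,i}$ are the cell probabilities of $X_i$. This is the variance obtained by optimally combining large tables with known membership.

\section{Discussion}

The results show that estimating a common parameter and finding the change points are separate problems. The first is governed by the incidental parameter problem for known segments, and it can be solved efficiently when the second cannot be solved at all. Lemma \ref{l2} applies equally to averages over the sequence of smooth functions of the within-segment means.

Several limitations remain. We do not know whether the factor $\log n$, or the inflation of the segment length by $A$, is needed in Theorem \ref{t1}(I). The general estimators are designed to establish what is attainable, and they would need further work before routine use. In particular, the tuning constants in Theorem \ref{t2} are chosen by a diagonal argument, and all the estimators use a lower bound on the segment length. Finally, the counting argument of Lemma \ref{l1} uses the fact that the joint distribution of observations from one segment does not depend on their lags. An extension to time series would therefore require a different identity.

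\section*{Appendix A: The bias of maximum likelihood}

Let $X_i$ be normal with a within-segment mean and a common variance $\psi$. With known change points, the maximum likelihood estimator is distributed as $\psi\chi^2_{n-k-1}/n$. Maximizing also over the $k$ change points can only decrease it. Thus, (\ref{lin}) fails for this estimator unless $k=o(\sqrt n)$, and its rate is slower than $n^{-1/2}$ if $k/\sqrt n\to\infty$.

In the example of Section 3, suppose that the segments are known and have length two, and maximize over unrestricted margins. Let $N_1$ count the segments consisting of $(1,1)$ and $(0,0)$, and let $N_0$ count those consisting of $(1,0)$ and $(0,1)$. The maximum of $p_{11}p_{00}$ for a given odds ratio is $\psi/\{4(1+\sqrt\psi)^2\}$, and the remaining types of segment contribute factors free of $\psi$. The profile likelihood is therefore proportional to $\psi^{N_1}(1+\sqrt\psi)^{-2(N_0+N_1)}$. It is maximized at $(N_1/N_0)^2$, which converges to $\psi^2$. This is the phenomenon familiar from matched pairs (Breslow (1981)).

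\section*{Appendix B: Technical details}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

The constants $C$ and $c$ may change from line to line. We use the standard facts that the total variation distance is at most $\sqrt2H$ and that $H^2$ is subadditive over product measures.

\begin{proof}[Proof of Lemma \ref{l1}]
Let segment $j$ have length $m_j$ and distribution $Q_j$, with $Q_{k+2}=Q_1$. On the circle there are $k+1$ boundaries, including the one between $n$ and $1$. Put
\[
F_j=Q_j^rh,\qquad I_{ja}=(Q_j^a\times Q_{j+1}^{r-a})h,\qquad I_j=\sum_{a=1}^{r-1}I_{ja}.
\]
We call the indices entering one evaluation of $h$ a window. In both parts, the conditions ensure that each window has distinct indices and crosses at most one boundary.

Consider the windows $(i,i+s,\ldots,i+(r-1)s)$ with step $s$. Exactly $m_j-s(r-1)$ of them lie in segment $j$. For each $a=1,\ldots,r-1$, exactly $s$ of them have $a$ indices before boundary $j$ and $r-a$ indices after it. The sum of $h$ over these windows therefore has mean
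\begin{equation}\label{b1}
\sum_jm_jF_j+s\sum_j\{I_j-(r-1)F_j\}.
\end{equation}
Twice the value at $s=1$, minus the value at $s=2$, is $\sum_jm_jF_j$. This proves (I).

For (II), formula (\ref{b1}) remains valid for $s=1$. Consider next the windows obtained from $(i,\ldots,i+r)$ by deleting $i+b$. Exactly $m_j-r$ of them lie in segment $j$. For the $r$ windows that cross boundary $j$, the numbers of indices before the boundary are $1,\ldots,b,b,\ldots,r-1$. The sum of $h$ thus has mean $\sum_j\{(m_j-r)F_j+I_j+I_{jb}\}$. Hence,
\[
E(D_n^*h)=\sum_j\bigl[r\{(m_j-r+1)F_j+I_j\}-(r-1)\{(m_j-r)F_j+I_j\}-I_j\bigr]=\sum_jm_jF_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
We first treat the functions $e^{\im\xi\cdot\mu}$, and then use Fourier inversion.

\emph{Step 1: exponentials.} We combine Lemma \ref{l1} with the Poisson estimator of an exponential used in simulation (Beskos \emph{et al.} (2006)). Fix $\xi\in\R^p$ and $\lambda\ge\max(1,|\xi|)$, and put
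\[
Y_t=1+\im\,\xi\cdot T(X_t)/\lambda,\qquad y_t=EY_t,\qquad\kappa=|\xi|/\lambda,\qquad\rho=(1+\kappa^2)^{1/2}\le\sqrt2.
\]
Then $|Y_t-1|\le\kappa$ and $|Y_t|\le\rho$. Define
\[
A_r=\sum_{i=1}^n\Bigl\{2\prod_{l=0}^{r-1}Y_{i+l}-\prod_{l=0}^{r-1}Y_{i+2l}\Bigr\},\qquad S_\xi=\sum_{r=0}^\infty e^{-\lambda}\frac{\lambda^r}{r!}A_r.
\]
By Lemma \ref{l1}(I), $EA_r=\sum_ty_t^r$ if $2r\le m$. For any $r$, at most $2r(k+1)$ windows of each step cross a boundary. Therefore,
\begin{equation}\label{b2}
\Bigl|EA_r-\sum_ty_t^r\Bigr|\le12(k+1)r\rho^r1\{r>m/2\}.
\end{equation}

For $r\ge1$, let $B_r=A_r-\sum_try_t^{r-1}Y_t$. Let $B_r^{(t)}$ be its value when $Y_t$ is replaced by an independent copy $Y_t'$. The Efron--Stein inequality (Steele (1986)) states that
\[
\Var B_r\le\frac12\sum_tE|B_r-B_r^{(t)}|^2.
\]
Counted with multiplicity, the index $t$ occurs $r$ times among the windows of each step. Hence, $|B_r-B_r^{(t)}|\le8\kappa r\rho^r$ for every $t$.

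For all but at most $4r(k+1)$ values of $t$, every window containing $t$ lies within one segment. For such $t$, the difference $B_r-B_r^{(t)}$ is $Y_t-Y_t'$ times a linear combination of terms $\prod Y_l-y_t^{r-1}$. The coefficients have absolute sum $3r$, and each product has $r-1$ independent factors distributed as $Y_t$. Each term has second absolute moment
\[
(E|Y_t|^2)^{r-1}-|y_t|^{2(r-1)}\le r\kappa^2\rho^{2r},
\]
so that $E|B_r-B_r^{(t)}|^2\le36r^3\kappa^4\rho^{2r}$. It follows that
\begin{equation}\label{b3}
(\Var B_r)^{1/2}\le Cr^{3/2}\rho^r\bigl(\kappa^2\sqrt n+\kappa\sqrt{k+1}\bigr).
\end{equation}

Let $L$ be Poisson with mean $\lambda\rho$, and let $\omega=\exp\{|\xi|^2/(2\lambda)\}$. For any non-negative function $v$,
\[
\sum_re^{-\lambda}\frac{\lambda^r}{r!}\rho^rv(r)=e^{\lambda(\rho-1)}Ev(L)\le\omega Ev(L).
\]
In particular, $|S_\xi|\le3n\omega$. The Poisson$(\lambda)$ averages of $y_t^r$ and $ry_t^{r-1}$ are $e^{\im\xi\cdot\mu_t}$ and $\lambda e^{\im\xi\cdot\mu_t}$, and $EL^{3/2}\le C\lambda^{3/2}$. Averaging (\ref{b2}) and (\ref{b3}) therefore gives
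\begin{align}
\Bigl|ES_\xi-\sum_te^{\im\xi\cdot\mu_t}\Bigr|&\le12(k+1)\,\omega\,E(L1\{L>m/2\}),\label{b4}\\
\Bigl[\Var\Bigl\{S_\xi-\sum_t\im e^{\im\xi\cdot\mu_t}\xi\cdot T(X_t)\Bigr\}\Bigr]^{1/2}&\le C\omega\Bigl\{|\xi|^2\sqrt{n/\lambda}+|\xi|\sqrt{\lambda(k+1)}\Bigr\}.\label{b5}
\end{align}

\emph{Step 2: an extension of $F$.} Let $\epsilon=\delta/10$ and $\nu=m/40$. For $j=1,2,3$, fix a smooth function $\chi_j:\R^p\to[0,1]$ that equals $1$ within distance $(2j-1)\epsilon$ of $M$ and vanishes beyond distance $2j\epsilon$. Let $u$ be the convolution of $\chi_2$ with the $N_p(0,I/\nu)$ density, and put
\[
\tilde F=F_1+F_2,\qquad F_1=F\chi_1(1-u),\qquad F_2=F\chi_3u.
\]
Then $\tilde F$ is smooth, has compact support and equals $F$ near $M$. Write $\tilde F(x)=\int\hat F(\xi)e^{\im\xi\cdot x}\,d\xi$. We claim that, with $C$ independent of $m$,
\begin{equation}\label{b6}
|\hat F(\xi)|\le C(1+|\xi|)^{-p-3}\exp\bigl\{-\tfrac18\min(|\xi|^2/\nu,\ \nu\epsilon^2)\bigr\}.
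\end{equation}

An $N_p(0,I/\nu)$ vector has norm at least $\epsilon$ with probability at most $2^{p/2}e^{-\nu\epsilon^2/4}$. Thus, $1-u$ and its derivatives of any fixed order are $O(e^{-\nu\epsilon^2/4})$ on the support of $\chi_1$. Integration by parts gives (\ref{b6}) for $F_1$. Similarly, $u=O(e^{-\nu\epsilon^2/4})$ on the support of $\nabla\chi_3$.

For $F_2$, note that $u$ is entire and that $|u(x+\im y)|\le e^{\nu|y|^2/2}u(x)$. For $\xi\ne0$, let $\zeta=\xi/|\xi|$, $g(z)=F(z)u(z)e^{-\im\xi\cdot z}$ and
\[
I(y)=\int\chi_3(x)g(x-\im y\zeta)\,dx,\qquad0\le y\le y_0:=\min(|\xi|/\nu,\epsilon).
\]
In this range, $|g(x-\im y\zeta)|\le Cu(x)e^{\nu y^2/2-|\xi|y}\le Cu(x)e^{-\nu y^2/2}$ on the support of $\chi_3$. Integration by parts gives
\[
I'(y)=\im\int\{\zeta\cdot\nabla\chi_3(x)\}g(x-\im y\zeta)\,dx=O(e^{-\nu\epsilon^2/4}).
\]
Hence, $|I(0)|\le|I(y_0)|+Ce^{-\nu\epsilon^2/4}\le Ce^{-\nu y_0^2/4}$. The derivatives of $F_2$ of any fixed order are bounded uniformly in $\nu$, so also $|I(0)|\le C(1+|\xi|)^{-2p-6}$. Since $I(0)$ is $(2\pi)^p$ times the transform of $F_2$, the geometric mean of these two bounds proves (\ref{b6}).

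\emph{Step 3: inversion.} Choose
\[
\lambda(\xi)=\begin{cases}\max\{w,\min(|\xi|^2,m/10)\},&|\xi|\le\epsilon\nu,\\ \max(w,|\xi|^2),&|\xi|>\epsilon\nu,\end{cases}
\qquad S(F)=\operatorname{Re}\int\hat F(\xi)S_\xi\,d\xi.
\]
Then $\max(w,|\xi|)\le\lambda\le w(1+|\xi|)^2$. In the first range, $\omega\le\exp\{1/2+|\xi|^2/(8\nu)\}$, and in the second, $\omega\le e^{1/2}$. By (\ref{b6}),
\begin{equation}\label{b7}
|\hat F(\xi)|\,\omega\le C(1+|\xi|)^{-p-3}\times\begin{cases}1,&|\xi|\le\epsilon\nu,\\ e^{-m\epsilon^2/320},&|\xi|>\epsilon\nu.\end{cases}
\end{equation}
Thus, the integral defining $S(F)$ converges absolutely. The right-hand side of (\ref{b5}) is at most $C\omega(1+|\xi|)^2\{\sqrt{n/w}+\sqrt{w(k+1)}\}$, so Minkowski's inequality gives (\ref{var}).

For $|\xi|\le\epsilon\nu$, we have $\lambda\rho\le\sqrt2(w+m/10)$, and so
\[
E(L1\{L>m/2\})\le e^{-m/2}E(Le^L)=\lambda\rho\exp\{1-m/2+(e-1)\lambda\rho\}\le C_we^{-m/5}.
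\]
For $|\xi|>\epsilon\nu$, we use $EL\le\sqrt2w(1+|\xi|)^2$. Now (\ref{b4}) and (\ref{b7}) give (\ref{bias}), with $c=\epsilon^2/320$.

If $F$ is only smooth, take $\tilde F=F\chi_1$ and $\lambda=\max(w,|\xi|^2)$ for all $\xi$. Then $\omega\le e^{1/2}$, $\hat F$ decays faster than every power of $|\xi|$, and $E(L1\{L>m/2\})\le Cm^{-a}\lambda^{a+1}$. The conclusions follow from (\ref{b4}) and (\ref{b5}) as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We build the estimator from tests, in the manner of Le Cam (1973) and Birg\'e (2006). Lemma \ref{l1} preserves the mean of a test statistic, so the main task is to control its variance across a change point. Parts (I) and (II) are proved together, with $\eta=0$ in Part (I). Constants do not depend on $n$, $m$ or $N$.

Fix $\varepsilon>R^*(N,m)$ and $\psi_0,\psi_1\in\Psi$ with $|\psi_0-\psi_1|>2\varepsilon$.

\emph{Step 1: a statistic for one segment.} For $b=0,1$, let $Q_b$ be a finite mixture of the distributions $P^m$, $P\in\cP_{\psi_b}$, and let $q_b$ be its density. Then $Q_b^N$ is a mixture of distributions in the model with $N$ known segments. By the choice of $\varepsilon$, the total variation distance between $Q_0^N$ and $Q_1^N$ is at least $1/2$. Hence, $H^2(Q_0,Q_1)\ge\delta:=1/(8N)$. Let
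\[
\Gamma(h;Q_0,Q_1)=Q_1(2h-h^2)-Q_0(2h+h^2).
\]
At $h=(q_1-q_0)/(q_1+q_0)$, this equals $\int(q_1-q_0)^2/(q_1+q_0)\ge2H^2(Q_0,Q_1)\ge2\delta$.

The set $\{h:|h|\le1\}$ is convex and weak$^*$ compact. The function $\Gamma$ is concave and weak$^*$ upper semicontinuous in $h$, and affine in $(Q_0,Q_1)$. Under these conditions, the minimax theorem of Fan (1953) allows the maximum over $h$ and the infimum over $(Q_0,Q_1)$ to be interchanged. Thus, a single $h$ satisfies $\Gamma\ge2\delta$ for all $Q_0,Q_1$. Consequently, there is a $t\in[-1/2,1/2]$ with
\[
Q_0(2h+h^2)\le2t-\delta,\qquad Q_1(2h-h^2)\ge2t+\delta\qquad\text{for all }Q_0,Q_1.
\]
Put $g=(h-t)/2$ and $e(P)=|P^mg|$. Then $|g|\le1$, and $P^mg$ is negative on $\cP_{\psi_0}$ and positive on $\cP_{\psi_1}$. On both sets, $e(P)\ge(\delta+P^mh^2)/4$, and so
\begin{equation}\label{b8}
e(P)\ge\frac1{32N},\qquad P^mg^2\le\tfrac14P^mh^2+e(P)^2\le2e(P).
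\end{equation}
Symmetrizing $g$ preserves these properties, so we take $g$ to be symmetric.

\emph{Step 2: nearby distributions.} In this step and the next, $P$ and $Q$ belong to the same set $\cP_{\psi_b}$. We construct a function $U$ of $am$ observations, where $a$ is a constant, such that $|U|\le1$, $P^{am}U=P^mg$ and
\begin{equation}\label{b9}
\Pi U^2\le\exp\{C_1mH^2(P,Q)\}(P^mg^2)^{1-\eta}
\end{equation}
for every product $\Pi$ of $am$ factors equal to $P$ or $Q$. In Part (II), this is claimed only when $H(P,Q)\le t_{1/\eta}$. There it holds with $a=1$ and $U=g$, by H\"older's inequality and Part 3 of Assumption \ref{a1} with $q=1/\eta$.

In Part (I), take an integer $a\ge B+1$, and let $U$ be the average of $g$ over all subsets of size $m$. Let $g=\sum_Sg_{|S|}(x_S)$ be the Hoeffding decomposition under $P^m$. The component of $U$ indexed by a set $S$ of size $l\le m$ is $U_S=\pi_lg_l(x_S)$, where $\pi_l=\binom ml/\binom{am}l\le a^{-l}$. The other components vanish. With norms taken under $P$, it follows that
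\begin{equation}\label{b10}
\sum_Sa^{|S|}\|U_S\|^2=\sum_la^l\pi_l\binom ml\|g_l\|^2\le P^mg^2.
\end{equation}
Give $L_2(P)$ the Hilbert norm $\|u\|_*^2=(Pu)^2+a\Var_Pu$. The left-hand side of (\ref{b10}) is the squared norm of $U$ in the $am$-fold tensor power of this space. Let $\chi^2=P\{(dQ/dP-1)^2\}$, so that $\chi^2\le8BH^2(P,Q)$. If $u=\alpha+v$ with $\alpha$ constant and $Pv=0$, then
\[
Qu^2\le\alpha^2+2|\alpha|\chi\|v\|+B\|v\|^2\le(1+\chi^2)\alpha^2+(1+B)\|v\|^2\le(1+\chi^2)\|u\|_*^2.
\]
Also, $Pu^2\le\|u\|_*^2$. The norm of a tensor product of operators between Hilbert spaces is the product of their norms. Hence, $\Pi U^2\le(1+\chi^2)^{am}P^mg^2$, which proves (\ref{b9}).

\emph{Step 3: distant distributions.} We use the following result of Le Cam (1973) and Birg\'e (2006). Under Part 2 of Assumption \ref{a1}, there are constants $C_0,c_0>0$ and, for every sample size $w$, an estimator $\hat P_w$ with values in $\cP$ such that
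\[
P^w\{H(\hat P_w,P)>x\}\le C_0e^{-c_0wx^2}\qquad\text{for all }P\in\cP,\ x>0.
\]
Let $w=a'm$, where $a'$ is a large integer constant. For samples $y,z$ of size $w$ and $x$ of size $am$, define
\[
V(y,z)=1\{H(\hat P_w(y),\hat P_w(z))\le m^{-1/2}\},\qquad K(y,x,z)=V(y,z)U(x).
\]
Thus, $K$ is a function of $r=(2a'+a)m$ observations, with $x$ in the middle.

If $a'$ is large, then $P^{2w}V\ge1-2C_0e^{-c_0a'/4}\ge1/2$. By independence, $F(P):=P^rK$ has the sign of $P^mg$, and $|F(P)|\ge e(P)/2$. If $H(P,Q)>2m^{-1/2}$ and $V=1$, then one of the two estimators has error greater than $H(P,Q)/4$. After enlarging the constant to cover the remaining pairs, we obtain
\begin{equation}\label{b11}
(P^w\times Q^w)V\le C\exp\{-c_0a'mH^2(P,Q)/16\}\qquad\text{for all }P,Q.
\end{equation}
We take $a'$ so that $c_0a'/16\ge C_1$ and, in Part (II), $c_0a't_{1/\eta}^2/16\ge1$.

We claim that, for $\Pi=P^l\times Q^{r-l}$ and any $l$,
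\begin{equation}\label{b12}
\Pi K^2\le CN^\eta\{|F(P)|+|F(Q)|\}.
\end{equation}
If the change does not split $x$, then (\ref{b9}) applies with equal distributions, and it gives $\Pi K^2\le2\max\{e(P),e(Q)\}^{1-\eta}$. If the change splits $x$, then $y$ has distribution $P^w$ and $z$ has distribution $Q^w$. The product of (\ref{b9}) and (\ref{b11}) then gives $\Pi K^2\le Ce(P)^{1-\eta}$. In Part (II), there remain the pairs with $H(P,Q)>t_{1/\eta}$, of which there are none if $t_{1/\eta}=1$. For these, (\ref{b11}) alone gives $\Pi K^2\le Ce^{-m}\le C/N$. In each case, (\ref{b12}) follows from the lower bound in (\ref{b8}).

\emph{Step 4: the test.} Decide for $\psi_1$ if $D_nK>0$, and for $\psi_0$ otherwise. Suppose that the common parameter is $\psi_0$ or $\psi_1$ and that all segments have length at least $2r$. By Lemma \ref{l1}(I), $E(D_nK)$ has the correct sign, and its absolute value is
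\[
\Lambda=\sum_i|F(P_i)|\ge n/(64N).
\]
Write $D_nK=\sum_iZ_i$, as in the definition of $D_n$. Then $|Z_i|\le3$. Apply (\ref{b12}) to each window, with $P$ and $Q$ the distributions of its first and last observations. This gives $\sum_iEZ_i^2\le CN^\eta\Lambda$.

Each arc $\{i,\ldots,i+2r-2\}$ meets fewer than $4r$ others. The $Z_i$ can therefore be divided into $4r$ classes, each consisting of independent variables. As in Janson (2004), we apply H\"older's inequality across the classes. Since $e^x\le1+x+x^2$ for $|x|\le1$, this yields
\[
E\exp[s\{D_nK-E(D_nK)\}]\le\exp(Crs^2N^\eta\Lambda),\qquad|s|\le1/(24r).
\]
Take $|s|=c/(rN^\eta)$ with $c$ small. By Markov's inequality, the error probability of the test is at most
\begin{equation}\label{b13}
\exp(-|s|\Lambda/2)\le\exp\{-cn/(mN^{1+\eta})\}.
\end{equation}

\emph{Step 5: the estimator.} Let $G\subset\Psi$ be a $(1/n)$-net with at most $Cn^d$ points. Test every pair of points of $G$ that are more than $2\varepsilon$ apart. Let $\hat\psi$ be the first point of $G$ that wins all its tests, and an arbitrary point if there is none.

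Take $A\ge2(2a'+a)$ sufficiently large. If $\psi\in G$, then (\ref{b13}) shows that $\psi$ wins all its tests with probability at least $1-Cn^{d-cA}\ge7/8$. On that event, $|\hat\psi-\psi|\le2\varepsilon$. For a general $\psi$, replace it by a nearest point of $G$, keeping the $\theta_j$. This changes the distribution of the data by at most $B\sqrt{2/n}$ in total variation, which is at most $1/8$ because $n\ge A$. Hence, $R(n,Am)\le2\varepsilon+1/n$. Letting $\varepsilon$ decrease to $R^*(N,m)$ proves (I) and (II).

\emph{Step 6: fixed $m$.} Constants may now depend on $m$. Use $D_n^*g$ in place of $D_nK$. By Lemma \ref{l1}(II), its mean has the correct sign and absolute value $\sum_ie(P_i)$ whenever all segments have length at least $m$. On any window starting at $i$, the second moment of $g$ is at most $B^mP_i^mg^2\le2B^me(P_i)$. The argument of Step 4 thus gives an error probability of at most $e^{-cn/N}$, and Step 5 gives the first assertion of (III).

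Suppose that $R^*(N,m)\le C_2N^{-1/2}$ for all $N$. For two points of $\Psi$ at distance $t$, apply the above with $N=\lceil(3C_2/t)^2\rceil$ and $\varepsilon=2t/5$. Since $\Psi$ is bounded, we obtain a test with error probability at most $e^{-cnt^2}$. Repeat Step 5 with $G$ a maximal $(12B\sqrt n)^{-1}$-separated subset of $\Psi$, testing the pairs that are more than $j_0/\sqrt n$ apart. At most $Cj^d$ points of $G$ lie within $j/\sqrt n$ of a given point. A true value in $G$ therefore loses some test with probability at most $C\sum_{j\ge j_0}(j+1)^de^{-cj^2}$, which is below $1/8$ for a large constant $j_0$. Moving $\psi$ to $G$ costs at most $\sqrt2/12<1/8$ in total variation. Hence, $R(n,m)=O(n^{-1/2})$. The converse follows from (\ref{trivial}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Write $\|\cdot\|_\phi$ for the norm of $L_2(P_\phi)$, and $\partial$ for a Jacobian matrix. By Part 2 of Assumption \ref{a2}, $\partial(P_\phi u)=P_\phi(u\dot\ell_\phi^T)$ for bounded $u$, and $\phi\mapsto\dot\ell_\phi f(\phi;\cdot)^{1/2}$ is continuous in $L_2$. In particular, $J$ is continuous, and its eigenvalues are bounded away from $0$ and $\infty$ on $\Phi$. If $\Theta$ has several pieces, the functions and polynomials below are defined separately for each piece.

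\emph{Step 1: $\phi$ as a function of moments.} At any point of $\Phi$, the mean of a suitable truncation of the score has an injective derivative, and this persists nearby. By compactness, finitely many such truncations give a bounded statistic whose mean has an injective derivative throughout $\Phi$. This mean separates all sufficiently close pairs of distinct points. The other pairs form a compact set. By identifiability and continuity, they are separated by the means of finitely many indicator functions.

After rescaling, we thus have a statistic $T^{(1)}$ with $|T^{(1)}|\le1/2$ such that $\alpha(\phi)=P_\phi T^{(1)}$ is a real-analytic embedding of a neighborhood of $\Phi$. Compose the nearest-point projection onto the image with $\alpha^{-1}$. This gives a map $\pi=(\pi_\psi,\pi_\theta)$, real-analytic near $\alpha(\Phi)$, with $\pi(\alpha(\phi))=\phi$ for $\phi$ near $\Phi$. Fix $\delta\in(0,1]$ so small that $\pi$ extends holomorphically to the complex $\delta$-neighborhood of $\alpha(\Phi)$ and maps it into the complex $\delta_0$-neighborhood of $\Phi$. Let $c$ be the constant of Lemma \ref{l2} for this $\delta$.

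\emph{Step 2: the efficient influence function.} Let
\[
g_\phi=\partial\pi_\psi(\alpha(\phi))\{T^{(1)}-\alpha(\phi)\},\qquad r_\phi=J(\phi)^{-1}s_\phi-g_\phi.
\]
Both $g_\phi$ and $J(\phi)^{-1}s_\phi$ have mean zero and covariance $(I,0)$ with $\dot\ell_\phi$. Hence,
\begin{equation}\label{b14}
P_\phi r_\phi=0,\qquad P_\phi(r_\phi\dot\ell_\phi^T)=0.
\end{equation}

Fix $\eta\in(0,1)$. For each $\phi_0\in\Phi$, some bounded $u$ satisfies $\|u-r_{\phi_0}\|_{\phi_0}<\eta$. The map $\phi\mapsto(u-r_\phi)f(\phi;\cdot)^{1/2}$ is continuous in $L_2$, so $\|u-r_\phi\|_\phi<\eta$ near $\phi_0$. Take a finite partition of unity subordinate to these neighborhoods, and approximate its members uniformly by polynomials. After rescaling, we obtain a statistic $T^{(2)}$ with $|T^{(2)}|\le1/2$ and a matrix $A(\phi)$ of polynomials such that
\begin{equation}\label{b15}
\sup_{\phi\in\Phi}\|A(\phi)T^{(2)}-r_\phi\|_\phi\le2\eta.
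\end{equation}
Let $\beta(\phi)=P_\phi T^{(2)}$. Let $J_\eta$ be a symmetric matrix of polynomials within $\eta$ of $J$ on $\Phi$. Define
\[
G(z,y)=\pi_\psi(z)+A(\pi(z))\{y-\beta(\pi(z))\},\qquad W(z,y)=J_\eta(\pi(z)),\qquad V=WG.
\]
Put $T=(T^{(1)},T^{(2)})$, $\mu(\phi)=P_\phi T$ and $M=\mu(\Phi)$. The functions $V$ and $W$ are holomorphic on the complex $\delta$-neighborhood of $M$. Note that $\delta$, and hence $c$, does not depend on $\eta$.

We have $G(\mu(\phi))=\psi$ and
\[
\partial G(\mu(\phi))\{T-\mu(\phi)\}=g_\phi+A(\phi)\{T^{(2)}-\beta(\phi)\}-A(\phi)\,\partial\beta(\phi)\,\partial\pi(\alpha(\phi))\{T^{(1)}-\alpha(\phi)\}.
\]
By (\ref{b14}) and (\ref{b15}), the second term is within $2\eta$ of $r_\phi$ in $L_2(P_\phi)$, and
\[
A(\phi)\,\partial\beta(\phi)=P_\phi[\{A(\phi)T^{(2)}-r_\phi\}\dot\ell_\phi^T]=O(\eta).
\]
The whole expression is therefore within $C\eta$ of $J(\phi)^{-1}s_\phi$, where $C$ does not depend on $\eta$. It follows that $F_\psi=V-W\psi=W(G-\psi)$ satisfies, for all $\phi=(\psi,\theta)\in\Phi$,
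\begin{equation}\label{b16}
F_\psi(\mu(\phi))=0,\qquad\bigl\|\partial F_\psi(\mu(\phi))\{T-\mu(\phi)\}-s_\phi\bigr\|_\phi\le C\eta.
\end{equation}

\emph{Step 3: the estimator.} Apply Lemma \ref{l2}, with $m=m_n$, to the entries of $V$ and $W$. Put
\[
\hat J=S(W)/n,\qquad\hat\psi=S(W)^{-1}S(V),
\]
with $\hat\psi$ arbitrary if $\hat J$ is not positive definite. Outside that event, linearity of $S$ gives
\begin{equation}\label{b17}
\sqrt n\,\hat J(\hat\psi-\psi)=n^{-1/2}S(F_\psi).
\end{equation}
By linearity and the boundedness of $\Psi$, (\ref{bias}) and (\ref{var}) hold for $F_\psi$ uniformly in $\psi$. Together with (\ref{b16}) and independence, they show that both
\[
\hat J-\bar J\qquad\text{and}\qquad n^{-1/2}\Bigl\{S(F_\psi)-\sum_is_{\phi_i}(X_i)\Bigr\}
\]
have $L_2$ norm at most
\begin{equation}\label{b18}
C\eta+C_\eta\Bigl\{w^{-1/2}+\sqrt{w(k+1)/n}\Bigr\}+C_{\eta,w}\frac{(k+1)e^{-cm_n}}{\sqrt n},
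\end{equation}
where $k\le\min(k_n,n/m_n)$ is the actual number of change points.

We have $\min(k_n,n/m_n)=o(n)$, since (\ref{cond}) gives $k_n=o(\sqrt n)$ along any subsequence on which $m_n$ is bounded. For fixed $\eta$ and $w$, the supremum of (\ref{b18}) over $\cC(n,k_n,m_n)$ therefore tends to $C\eta+C_\eta w^{-1/2}$. This can be made arbitrarily small by choosing first $\eta$ and then $w$. A diagonal argument now gives deterministic sequences $\eta_n$ and $w_n$ along which the supremum tends to zero. With this choice, $\hat J-\bar J=o_p(1)$, and (\ref{b17}) gives (\ref{lin}).

By (\ref{b16}), $s_\phi$ is within $C\eta$ in $L_2(P_\phi)$ of a function bounded by a constant $C_\eta$, for every $\eta$. Thus, $|s_\phi|^2$ is integrable under $P_\phi$ uniformly in $\phi$. Lindeberg's theorem then applies along every sequence of configurations and gives the normal limit.

In the infinitely differentiable case, $\pi$, $V$ and $W$ are smooth, and the same argument applies with the last assertion of Lemma \ref{l2}.
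\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
In both parts, divide the sequence into $N=\lfloor n/m\rfloor-1$ blocks of length $m$, followed by a final block of length between $m$ and $2m-1$.

(I) Fix $t$ with $0<2t<\liminf k_n/\sqrt n$. Independently give each of the first $N$ blocks the parameter $\phi'$ with probability $t/\sqrt N$, and give all other blocks the parameter $\phi$. With probability tending to one, the configuration belongs to $\cC(n,k_n,m)$. Also, $\bar J\to_pJ(\phi)$. If (\ref{lin}) held uniformly, then $\sqrt n(\hat\psi-\psi)$ would converge to $N_d(0,J(\phi)^{-1})$ under this mixture.

Let $L_j$ be the likelihood ratio of $P_{\phi'}^m$ to $P_\phi^m$ in block $j$. Under $P_\phi^n$, the log-likelihood ratio of the mixture is
\[
\sum_{j=1}^N\log\Bigl\{1+\frac{t(L_j-1)}{\sqrt N}\Bigr\}=\frac t{\sqrt N}\sum_{j=1}^N(L_j-1)-\frac{t^2}2\Var L_1+o_p(1).
\]
Apply (\ref{lin}) at the constant configuration, together with Le Cam's third lemma (van der Vaart (1998), Example 6.7). Under the mixture, $\sqrt n(\hat\psi-\psi)$ then has a normal limit with mean $t\sqrt m\,J(\phi)^{-1}P_{\phi'}s_\phi\ne0$. This is a contradiction.

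(II) Let $X=(Z,Y)$, where $Z\in\{0,1\}$ and $Y\in\{-1,1\}$ are independent and
\[
EZ=\theta^2,\qquad EY=\psi\theta,\qquad\theta\in[1/2,3/4],\quad\psi\in[-1,1].
\]
The four probabilities are polynomials that are positive near $\Phi$. The map $(\psi,\theta)\mapsto(\psi\theta,\theta^2)$ is injective there, with non-singular derivative. Thus, Assumption \ref{a2} holds. We use two priors with matched moments, a method due to Lepski, Nemirovski and Spokoiny (1999).

Let $D=2m+1$, $x_l=1/2+l/(4D)$ for $l=0,\ldots,D$, and $\epsilon=k/(200n)$. Let $G$ be the mixture, with weights $1-\epsilon$ and $\epsilon$, of the point mass at $1/2$ and the uniform distribution on the $x_l$. On $[-3/4,-1/2]$, the absolute values of the Lagrange basis polynomials for these nodes have sum at most
\[
\sum_{l=0}^D\frac{(3/2)^D(4D)^D}{l!(D-l)!}\le(12e)^D=:\Lambda.
\]
Hence, there is a signed measure $\tilde G$ on the nodes, with total variation norm $\|\tilde G\|\le\Lambda$, such that $\int p(\theta)\,d\tilde G=\int p(-\theta)\,dG$ for every polynomial $p$ of degree at most $D$. Put
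\[
\gamma=\frac\epsilon{(D+1)(1+\Lambda)},\qquad G'=G+\gamma(\tilde G-G),\qquad\psi=e^{-C_3m}\Bigl(\frac{\sqrt n}k\Bigr)^{1/2},\qquad\psi'=\frac\psi{1-2\gamma},
\]
where $C_3$ is a large constant. In particular, $m\psi'\le1$. Since $\|G'-G\|\le\epsilon/(D+1)$, $G'$ is a probability measure, and it has mass at most $2\epsilon$ away from $1/2$. Up to degree $D$, its even moments equal those of $G$, and its odd moments are $1-2\gamma$ times those of $G$.

Under $(\psi,G)$, a block $(z,y)$ of length $m$ has probability
\[
p(z,y)=2^{-m}\int b_z(\theta)\Bigl\{1+\psi\theta\sum_ty_t+q_y(\psi\theta)\Bigr\}\,dG(\theta),
\]
where
\[
b_z(\theta)=\prod_t\theta^{2z_t}(1-\theta^2)^{1-z_t},\qquad q_y(u)=\prod_t(1+uy_t)-1-u\sum_ty_t.
\]
Let $p'$ be the corresponding probability under $(\psi',G')$. The polynomial $b_z$ is even and has degree $2m$. The first two terms in braces therefore contribute equally to $p$ and $p'$. For $|u|\le1/m$, we have $|q_y(u)|\le em^2u^2$ and $|q_y'(u)|\le em^2|u|$. Thus,
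\[
|p'-p|\le Cm^2\psi^2(\|G'-G\|+\gamma)\le Cm^2\psi^2\epsilon.
\]
There are $4^m$ outcomes, and $p\ge32^{-m}$ for each of them. Hence, $H^2(p,p')\le\sum(p'-p)^2/p\le e^{C_4m}\psi^4\epsilon^2$, where $C_4$ does not depend on $C_3$.

Draw the values of $\theta$ for the first $N$ blocks independently from $G$ or $G'$, according as the common parameter is $\psi$ or $\psi'$. Take $\theta=1/2$ in the final block. The squared Hellinger distance between the two mixtures is at most
\[
ne^{C_4m}\psi^4\epsilon^2+2m(\psi'-\psi)^2\le e^{(C_4-4C_3)m}+2me^{-2C_3m}.
\]
For $C_3$ large, their total variation distance is therefore at most $1/4$.

Under either prior, the expected number of change points is at most $4\epsilon n=k/50$. The configuration thus lies in $\cC(n,k,m)$ with probability at least $49/50$. If $R(n,k,m)<(\psi'-\psi)/2$, the two mixtures would have total variation distance at least $1/2-2/50>1/4$. We conclude that
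\[
R(n,k,m)\ge\gamma\psi\ge e^{-Cm/2}k^{1/2}n^{-3/4}
\]
for a constant $C$, which is the stated bound.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BP} Bai, J. and Perron, P. (1998). Estimating and testing linear models with multiple structural changes. \emph{Econometrica} \textbf{66} 47--78.
\bibitem{BPRF} Beskos, A., Papaspiliopoulos, O., Roberts, G.O. and Fearnhead, P. (2006). Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{68} 333--382.
\bibitem{BDPW} Beyhum, J., Dhaene, G., Pakel, C. and Weidner, M. (2026). Approximate operator inversion for average effects in nonlinear panel models. arXiv:2605.05037.
\bibitem{BKRW} Bickel, P.J., Klaassen, C.A.J., Ritov, Y. and Wellner, J.A. (1993). \emph{Efficient and Adaptive Estimation for Semiparametric Models}. Baltimore: Johns Hopkins Univ. Press.
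\bibitem{Bi} Birg\'e, L. (2006). Model selection via testing: An alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{42} 273--325.
\bibitem{BJW} Bonhomme, S., Jochmans, K. and Weidner, M. (2024). A Neyman-orthogonalization approach to the incidental parameter problem in likelihood models. arXiv:2412.10304.
\bibitem{Br} Breslow, N. (1981). Odds ratio estimators when the data are sparse. \emph{Biometrika} \textbf{68} 73--84.
\bibitem{Fa} Fan, K. (1953). Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} \textbf{39} 42--47.
\bibitem{FMS} Frick, K., Munk, A. and Sieling, H. (2014). Multiscale change point inference. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{76} 495--580.
\bibitem{Fr} Fryzlewicz, P. (2014). Wild binary segmentation for multiple change-point detection. \emph{Ann. Statist.} \textbf{42} 2243--2281.
\bibitem{HN} Hahn, J. and Newey, W. (2004). Jackknife and analytical bias reduction for nonlinear panel models. \emph{Econometrica} \textbf{72} 1295--1319.
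\bibitem{HNX} Hao, N., Niu, Y.S. and Xiao, H. (2023). Equivariant variance estimation for multiple change-point model. \emph{Electron. J. Statist.} \textbf{17}. arXiv:2108.09431.
\bibitem{HS} He, H. and Severini, T.A. (2010). Asymptotic properties of maximum likelihood estimators in models with multiple change points. \emph{Bernoulli} \textbf{16} 759--779.
\bibitem{Ja} Janson, S. (2004). Large deviations for sums of partly dependent random variables. \emph{Random Structures Algorithms} \textbf{24} 234--248.
\bibitem{LC} Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} \textbf{1} 38--53.
\bibitem{LNS} Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} \textbf{113} 221--253.
\bibitem{LHNXD} Liu, Z., Hao, N., Niu, Y.S., Xiao, H. and Ding, H. (2025). Autocorrelation test under frequent mean shifts. arXiv:2510.21047.
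\bibitem{MH} Mantel, N. and Haenszel, W. (1959). Statistical aspects of the analysis of data from retrospective studies of disease. \emph{J. Natl. Cancer Inst.} \textbf{22} 719--748.
\bibitem{Mi} Mies, F. (2023). Functional estimation and change detection for nonstationary time series. \emph{J. Amer. Statist. Assoc.} \textbf{118} 1011--1022.
\bibitem{MS} M\"uller, H.-G. and Stadtm\"uller, U. (1999). Discontinuous versus smooth regression. \emph{Ann. Statist.} \textbf{27} 299--337.
\bibitem{NS} Neyman, J. and Scott, E.L. (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} \textbf{16} 1--32.
\bibitem{Sa} Sartori, N. (2003). Modified profile likelihoods in models with stratum nuisance parameters. \emph{Biometrika} \textbf{90} 533--549.
\bibitem{St} Steele, J.M. (1986). An Efron--Stein inequality for nonsymmetric statistics. \emph{Ann. Statist.} \textbf{14} 753--758.
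\bibitem{vdV} van der Vaart, A.W. (1998). \emph{Asymptotic Statistics}. Cambridge: Cambridge Univ. Press.
\bibitem{VFLR} Verzelen, N., Fromont, M., Lerasle, M. and Reynaud-Bouret, P. (2023). Optimal change-point detection and localization. \emph{Ann. Statist.} \textbf{51} 1586--1610.
\bibitem{Ya} Yao, Y.-C. (1988). Estimating the number of change-points via Schwarz' criterion. \emph{Statist. Probab. Lett.} \textbf{6} 181--189.
\bibitem{ZYFW} Zou, C., Yin, G., Feng, L. and Wang, Z. (2014). Nonparametric maximum likelihood approach to multiple change-point problems. \emph{Ann. Statist.} \textbf{42} 970--1002.
\end{thebibliography}

\end{document}
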